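\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\real{\mathbf{R}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Part[1]{\par\smallskip\noindent{\rm\bf[#1]}\ }
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Flat Control Systems without\\ Symmetry-Preserving Flat Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A control system $\dot x=f(x,u)$ with $m$ inputs is {\it flat} \cite{FLMR95}, \cite{FLMR99} if there are $m$ functions $y=(y^1,\ldots,y^m)$ of $t,x,u,\dot u,\ldots$ which can be prescribed arbitrarily as functions of time, and from which $x$ and $u$ are recovered by differentiation. A system has many such flat outputs. When it is invariant under a Lie group $G$, one would like a flat output whose components are transformed among themselves by $G$, without the appearance of derivatives. Such a flat output is called {\it symmetry-preserving}. The position of the rear axle of a car, acted upon by the Euclidean group, is the standard example.

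The problem of whether a flat system with symmetry always has a symmetry-preserving flat output goes back to the work of Martin, Murray and Rouchon \cite{MMR}; see also \cite{MRS} and \cite{MRR}. The results known to us are constructive. Welde, Kvalheim and Kumar \cite{WKK} give a sufficient condition under which a mechanical system has an equivariant flat output. Clelland, Klotz and Vassiliou \cite{CKV} give sufficient conditions under which a symmetry group leads to a linearizing dynamic compensator. To prove non-existence one must exclude flat outputs of every differential order. The ruled manifold criterion of Sluis \cite{Sluis} and Rouchon \cite{Rouchon} applies at every order, but it is satisfied by all flat systems.

In this article we solve the problem in the negative. A large group might fail to act on a flat output merely because it has no faithful action in dimension $m$. We show that the failure occurs already for the circle, and that it persists for a much weaker notion of equivariance. Let $a(t)$ be a curve in $\real^2$, write $a\times b=a^1b^2-a^2b^1$, and consider the system
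\begin{equation}
a^{(4)}=u,\qquad \dot z_2=a^{(2)}\times a^{(3)},\qquad \dot z_3=a^{(3)}\times u .
\label{eq:main}
\end{equation}
This is a polynomial control-affine system with ten states and two inputs. It is invariant under $GL(2,\real)$, which acts on $z_2$ and $z_3$ through the determinant.

Let $(I,M)$ be the Pfaffian system of a control system. Every flat output, and every linearizing dynamic compensator, determines a map $\Phi$ from a contact system $(C,U)$ to $(I,M)$, which we call a {\it parametrization}. If the flat output or the compensator respects a symmetry $g$, then $g$ lifts to a symmetry $\tilde g$ of $C$,
\begin{equation}
\begin{CD}
(C,U) @>{\tilde g}>> (C,U)\\
@V{\Phi}VV @VV{\Phi}V\\
(I,M) @>{g}>> (I,M).
\end{CD}
\label{eq:diagram}
\end{equation}
We call $\Phi$ {\it equivariant} if such lifts exist infinitesimally (Definition \ref{def:param}). Our main results are the following.

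\begin{ThmA}
Let $\Gamma$ be a subalgebra of $\gl(2,\real)$.
\Part{i} The system \eqref{eq:main} is flat and has a polynomial flat output.
\Part{ii} If $\Gamma$ leaves a line in $\real^2$ invariant, then \eqref{eq:main} has a flat output which is symmetry-preserving for $\Gamma$.
\Part{iii} If $\Gamma$ leaves no line invariant, for instance if $\Gamma=\mathfrak{so}(2)$, then \eqref{eq:main} has no $\Gamma$-equivariant parametrization, on any open set. In particular it has no symmetry-preserving flat output of any order, even if time dependence and time scaling are allowed, and it cannot be linearized by any $\Gamma$-invariant dynamic compensator, endogenous or not.
\end{ThmA}

\begin{ThmB}
Every connected Lie group $G\neq\{e\}$ acts freely and properly as a symmetry group of some flat control system which has no $G$-equivariant parametrization.
\end{ThmB}

The plan of the article is as follows. Section \ref{sec:prelim} defines parametrizations and relates them to flat outputs and compensators. In Section \ref{sec:examples} we introduce the analogue of \eqref{eq:main} for curves in $\real^d$ and write down its flat outputs, which proves parts {\bf[i]} and {\bf[ii]} of Theorem A. Section \ref{sec:line} contains the main step. There we show that {\it every parametrization of these systems singles out a constant line in $\real^d$}, which can be read off from the derived flag of the contact system (Theorem \ref{thm:line}). The comparison of highest derivatives used in the proof goes back to Hilbert \cite{Hilbert}. Here it is applied to the second variation of two null Lagrangians.

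In Section \ref{sec:nonexistence} we deduce part {\bf[iii]} of Theorem A and Theorem B. As a further application, Section \ref{sec:changes} exhibits a change of flat output which is not a composition of point transformations and triangular transformations. Our examples are not presented as Lagrangian systems, and we make no claim about the problem restricted to that class.

\section{Preliminaries}\label{sec:prelim}

All objects are $C^\infty$ unless stated otherwise, and flatness is understood locally, near generic points.

\subsection{Contact Systems}

For an $m$-tuple $\kappa=(\kappa_1,\ldots,\kappa_m)$ of non-negative integers, let $J^\kappa$ be the space with coordinates $s$ and $y^i_l$, where $1\le i\le m$ and $0\le l\le\kappa_i$. Its {\it contact system} is
\[
C=\spn\{\,\omega^i_l=dy^i_l-y^i_{l+1}\,ds \mid l<\kappa_i\,\}.
\]
These are the Pfaffian systems of the Brunovsk\'y normal forms. Since $d\omega^i_l=ds\wedge dy^i_{l+1}$, the derived flag of $C$ is
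\begin{equation}
C^{(j)}=\spn\{\,\omega^i_l \mid l<\kappa_i-j\,\}.
\label{eq:derived}
\end{equation}
A vector field $X$ is a {\it symmetry} of $C$ if the Lie derivative $\mathcal L_X$ preserves the sections of $C$. It then preserves the sections of each $C^{(j)}$.

We calculate on the infinite jet space, with functions of finitely many of the variables $s,y^i_l$. The total derivative $D=\partial_s+\sum y^i_{l+1}\,\partial/\partial y^i_l$ satisfies
\begin{equation}
dh=(Dh)\,ds+\sum_{i,l}\frac{\partial h}{\partial y^i_l}\,\omega^i_l,\qquad
\mathcal L_D\,\omega^i_l=\omega^i_{l+1},\qquad d\omega^i_l=ds\wedge\omega^i_{l+1}.
\label{eq:calculus}
\end{equation}
By looking at the highest derivatives in $h$, one sees that $Dh=0$ on an open set only if $h$ is locally constant there.

\subsection{Equivariant Parametrizations}

To the control system $\dot x=f(x,u)$ we associate the manifold $M$ with coordinates $(t,x,u)$ and the Pfaffian system $I$ spanned by the components of $dx-f\,dt$.

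\begin{Definition}\label{def:param}
A {\bf parametrization} of $(I,M)$ is a map $\Phi\colon U\to M$, defined on a non-empty open subset of some $J^\kappa$, such that $\Phi^*I\subset C$ and $(t,x)\circ\Phi$ is a submersion. If $\Gamma$ is a Lie algebra of symmetries of $I$, then $\Phi$ is {\bf $\Gamma$-equivariant} if every vector field in $\Gamma$ is $\Phi$-related to some symmetry of $C$ on $U$.
\end{Definition}

For a Lie group $G$, equivariance refers to the algebra of infinitesimal generators. The number of dependent variables on $J^\kappa$ is arbitrary, and $t\circ\Phi$ need not equal $s$. The definition therefore covers both of the following situations.

\Part{i} {\it Flat outputs.} A flat output $y$ expresses $(t,x,u)$ in terms of $s=t$ and the derivatives of $y$ up to some order $k$. This defines a map $\Phi$ on an open set of $J^{(k,\ldots,k)}$ with $\Phi^*I\subset C$. The composition of $\Phi$ with the map $(t,x,u,\dot u,\ldots)\mapsto(s,y,\ldots,y_k)$ is the projection onto $M$, so $\Phi$ is a submersion near the jets in question. The flat output is symmetry-preserving if each element of $\Gamma$ acts on it by a vector field in the variables $(s,y)$. The prolongation of that vector field is then the required symmetry of $C$. The same holds for orbital flat outputs \cite{FLMR99}, where the new time $s$ is also a function of $t,x,u,\dot u,\ldots$.

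\Part{ii} {\it Dynamic compensators.} Suppose that a compensator
\[
\dot\zeta=\alpha(t,x,\zeta,v),\qquad u=\beta(t,x,\zeta,v)
\]
produces a closed loop system which is static feedback equivalent to a controllable linear system \cite{CLM}. The Pfaffian system of the closed loop is then locally a contact system, and $(t,x,\zeta,v)\mapsto(t,x,\beta)$ is a parametrization. The compensator is {\it $\Gamma$-invariant} if the action of $\Gamma$ lifts to an action by symmetries of the closed loop. In that case the parametrization is equivariant.

\section{Examples: Flat Systems with Linear Symmetry Groups}\label{sec:examples}

Let $V=\real^d$, $d\ge2$. To avoid confusion with differential forms, we write $a\times b\in\Lambda^2V$ for the exterior product of $a,b\in V$. For a curve $a(t)$ in $V$, and for its components, a subscript denotes the number of $t$-derivatives. Let $\Sigma_d$ be the control system
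\begin{equation}
\dot a_j=a_{j+1}\quad(0\le j\le3),\qquad \dot z_k=a_k\times a_{k+1}\quad(k=2,3),
\label{eq:Sigma}
\end{equation}
with states $a=a_0,a_1,a_2,a_3\in V$ and $z_2,z_3\in\Lambda^2V$, and with input $a_4\in V$. Thus $\Sigma_2$ is \eqref{eq:main}. The associated Pfaffian system is spanned by the components of
\[
\theta_j=da_j-a_{j+1}\,dt\qquad\text{and}\qquad dz_k-(a_k\times a_{k+1})\,dt .
\]
The group $GL(V)$ acts by symmetries which fix $t$. The vector field $A_M$ determined by $A\in\gl(V)$ satisfies
\begin{equation}
\mathcal L_{A_M}\theta_0=A\,\theta_0 .
\label{eq:action}
\end{equation}

\begin{Example}\label{ex:flat}
We show that $\Sigma_d$ is flat. Fix indices $\alpha<\beta$ and put $b=a^\alpha$, $c=a^\beta$. The corresponding component of $z_k$ satisfies $\dot z^{\alpha\beta}_k=b_kc_{k+1}-c_kb_{k+1}$. In terms of
\begin{equation}
w^{\alpha\beta}_k=(-1)^k\Bigl(\tfrac12\bigl(b_kc_k-z_k^{\alpha\beta}\bigr)-\sum_{j=0}^{k-1}(-1)^j\,b_{k+1+j}\,c_{k-1-j}\Bigr)
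\label{eq:w}
\end{equation}
this equation is equivalent to $\dot w_k^{\alpha\beta}=b_{2k+1}\,c$. For fixed $\beta\ge2$, collect these variables for $\alpha<\beta$ and $k=2,3$ into a vector $w\in\real^N$, where $N=2(\beta-1)$. Then
\begin{equation}
\dot w=a^\beta e,\qquad e=\bigl(a^\alpha_5,\,a^\alpha_7\bigr)_{\alpha<\beta}.
\label{eq:linear}
\end{equation}
The components of $e$ are differential polynomials in $a^1,\ldots,a^{\beta-1}$ which are linearly independent over $\real$. Their Wronskian $W=\det(e,\dot e,\ldots,e^{(N-1)})$ is therefore a non-zero polynomial, and we work where $W\ne0$.

Let $\lambda$ be the covector $\det(e,\ldots,e^{(N-2)},\,\cdot\,)$. Induction on $j$ gives
\[
\lambda^{(j)}e^{(l)}=0\quad\text{for } j+l\le N-2,\qquad
\lambda^{(j)}e^{(l)}=(-1)^jW\quad\text{for } j+l=N-1,
\]
and so $\lambda,\ldots,\lambda^{(N-1)}$ are linearly independent. Set $y^\beta=\lambda w$. By \eqref{eq:linear},
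\begin{equation}
(y^\beta)^{(j)}=\lambda^{(j)}w,\qquad 0\le j\le N-1 .
\label{eq:recover}
\end{equation}
Conversely, let $y^\beta(t)$ be arbitrary and define $w$ by \eqref{eq:recover}. Differentiation gives $\lambda^{(j)}\dot w=0$ for $j\le N-2$, so that \eqref{eq:linear} holds for a unique function $a^\beta$. Equation \eqref{eq:w} then determines the $z_k^{\alpha\beta}$.

By induction on $\beta$, the polynomials $y^1=a^1,y^2,\ldots,y^d$ form a flat output, and the states and inputs are rational functions of their derivatives. For $d=2$, with $b=a^1$ and $w_k=w_k^{12}$, the flat output is
\begin{equation}
y^1=b,\qquad y^2=b_5\,w_3-b_7\,w_2 .
\label{eq:flat2}
\end{equation}
This proves part {\bf[i]} of Theorem A.
\end{Example}

\begin{Example}\label{ex:borel}
Let $d=2$, $(b,c)=(a^1,a^2)$, and consider the group of all linear maps which preserve the line $b=0$,
\begin{equation}
(b,c)\mapsto(g_1b,\ g_2b+g_3c),\qquad z_k\mapsto g_1g_3\,z_k .
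\label{eq:borel}
\end{equation}
Let $v_k$ be the result of substituting $z_k=0$ and $c=b$ in \eqref{eq:w}, and put $h=b_5v_3-b_7v_2$. This cubic polynomial is non-zero, because $v_2$ and $v_3$ do not involve $b_7$ and $v_2=\frac12b_2^2-b_3b_1+b_4b_0\neq0$. Under \eqref{eq:borel} we have
\[
w_k\mapsto g_1(g_3w_k+g_2v_k),\qquad y^2\mapsto g_1^2(g_3y^2+g_2h),\qquad h\mapsto g_1^3h .
\]
Put $Y=b\,y^2/h$. Where $bh\ne0$ the pair $(b,Y)$ is again a flat output, and it transforms by
\[
(b,Y)\mapsto(g_1b,\ g_2b+g_3Y).
\]
Any line can be moved to $b=0$ by a symmetry in $GL(2,\real)$. This proves part {\bf[ii]} of Theorem A.
\end{Example}

\section{The Characteristic Line of a Parametrization}\label{sec:line}

The flat outputs of Section \ref{sec:examples} depend on a choice of basis for $V$. We now show that every parametrization involves a choice of this kind.

Let $\Phi\colon U\to M$ be a parametrization of $\Sigma_d$. We write $T=t\circ\Phi$ and keep the names $a_j$, $z_k$, $\theta_j$ for the pullbacks to $U$. Since $(t,x)\circ\Phi$ is a submersion, $dT$ and $\theta_0$ vanish nowhere. The components of $\theta_0$ lie in $C$, and so
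\begin{equation}
\theta_0=\sum_{i,l}p_{i,l}\,\omega^i_l,\qquad
p_{i,l}=\frac{\partial a}{\partial y^i_l}-a_1\frac{\partial T}{\partial y^i_l}\colon U\to V .
\label{eq:theta}
\end{equation}

Call a non-empty connected open set $U_0\subset U$ {\it regular} if one of the following holds for each index $i$. Either all $p_{i,l}$ vanish on $U_0$, or there is an integer $r_i\geq 0$ such that $p_i=p_{i,r_i}$ vanishes nowhere on $U_0$ while $p_{i,l}=0$ on $U_0$ for $l>r_i$. In the second case we say that $i$ is {\it active}. Only finitely many of the $p_{i,l}$ are non-zero, so every non-empty open subset of $U$ contains a regular set. On a regular set at least one index is active.

\begin{Theorem}\label{thm:line}
Let $\Phi$ be a parametrization of $\Sigma_d$ and let $U_0$ be a regular set.
\Part{i} There is a fixed line $\ell\subset V$ which is spanned by $p_i$ at every point of $U_0$, for every active index $i$.
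\Part{ii} Let $j$ be the largest integer such that all components of $\theta_0$ lie in $C^{(j)}$ on $U_0$. Then, for $\mu\in V^*$, the form $\mu(\theta_0)$ lies in $C^{(j+1)}$ on $U_0$ if and only if $\mu(\ell)=0$.
\end{Theorem}

We call $\ell$ the {\it characteristic line} of $\Phi$ on $U_0$.

For the proof put $\tau=DT$. The condition $\Phi^*I\subset C$ gives
\begin{equation}
Da_j=\tau\,a_{j+1}\quad(0\le j\le3),\qquad Dz_k=\tau\,a_k\times a_{k+1}\quad(k=2,3).
\label{eq:pulled}
\end{equation}
As $T$ is nowhere locally constant, $\tau\ne0$ on a dense open set of jets over $U_0$. We calculate on that set, and extend the resulting identities for $T$, $a_j$ and $p_{i,l}$ by continuity. Put $\partial=\tau^{-1}D$ and $a_j=\partial^ja$ for all $j$. This agrees with \eqref{eq:pulled}.

\subsection{The Order of the Time Function}

A priori $T$ and $a$ could depend on derivatives of much higher order than those which appear in \eqref{eq:theta}. The first lemma rules this out.

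\begin{Lemma}\label{lem:order}
For each active index $j$, the functions $T$, $a$, $a_1$ and all of the $p_{i,l}$ have order at most $r_j+1$ in $y^j$.
\end{Lemma}

\begin{proof}
Let $K$ be the span of $ds$ and the forms $\omega^i_l$ with $i$ active and $l\le r_i$. Define $K^+$ in the same way with $l\le r_i+1$. By \eqref{eq:pulled},
\[
\mathcal L_D\theta_0=d(\tau a_1)-\tau a_2\,dT-a_1\,d\tau=\tau\,\theta_1 .
\]
Together with \eqref{eq:calculus} and \eqref{eq:theta}, this yields
\begin{equation}
\theta_1\equiv\tau^{-1}\sum_{i\ \rm active}p_i\,\omega^i_{r_i+1}\mod K .
\label{eq:theta1}
\end{equation}
Thus the components of $\theta_1$ lie in $K^+$, and at each point at least one of them is non-zero modulo $K$.

Equations \eqref{eq:calculus} and \eqref{eq:theta} also give $d\theta_0\equiv0$ modulo $K$. On the other hand $d\theta_0=dT\wedge\theta_1$. Hence, modulo $K$, the form $dT$ is at each point a multiple of a component of $\theta_1$, and so $dT\in K^+$. It follows that the components of
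\[
da=\theta_0+a_1\,dT\qquad\text{and}\qquad da_1=\theta_1+a_2\,dT
\]
lie in $K^+$. This is the assertion for $T$, $a$ and $a_1$. The assertion for $p_{i,l}$ follows from \eqref{eq:theta}.
\end{proof}

\subsection{The First and Second Variations}

For an active index $i$, a scalar function $f$ and a $V$-valued function $b$, define
\[
P_if=\sum_{l=0}^{r_i}p_{i,l}\,D^lf,\qquad
P_i^\dagger b=\sum_{l=0}^{r_i}(-D)^l\bigl(p_{i,l}\times b\bigr).
\]
These take values in $V$ and $\Lambda^2V$ respectively, and $P_if\times b-f\,P_i^\dagger b$ is a total derivative.

Regard $f$ as a new dependent variable, and let
\[
\delta=\sum_l (D^lf)\,\frac{\partial}{\partial y^i_l}
\]
be the variation of $y^i$ in the direction $f$. It commutes with $D$. Put $\xi=\delta T$, so that $\delta\tau=D\xi$, and let $\hat\delta=\delta-\xi\,\partial$ be the corresponding variation at fixed time. Both $[\delta,\partial]$ and $[\xi\partial,\partial]$ are equal to $-(\partial\xi)\,\partial$. Using this and \eqref{eq:theta}, we obtain for any function $F$
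\begin{equation}
[\hat\delta,\partial]=0,\qquad \hat\delta a=P_if,\qquad
\delta(\tau F)=\tau\,\hat\delta F+D(\xi F).
\label{eq:variation}
\end{equation}

By \eqref{eq:pulled}, the Lagrangians $\tau\,a_k\times a_{k+1}$ are total derivatives. The next lemma expresses the vanishing of their Euler--Lagrange expressions (see \cite{Olver}, Chapter 4).

\begin{Lemma}\label{lem:first}
For each active index $i$ and for $n=5,7$ we have $P_i^\dagger(\tau a_n)=0$.
\end{Lemma}

\begin{proof}
Let $n=2k+1$, $F=a_k\times a_{k+1}$ and $v=P_if$. We write $\simeq$ for equality modulo total derivatives of expressions which are linear in $f,Df,\ldots$. By \eqref{eq:variation}, and since $\tau\partial=D$, integration by parts gives
\[
\delta(\tau F)\simeq\tau\bigl(\partial^kv\times a_{k+1}+a_k\times\partial^{k+1}v\bigr)
\simeq2(-1)^k\,v\times\tau a_{n}\simeq2(-1)^kf\,P_i^\dagger(\tau a_n).
\]
But $\delta(\tau F)=D(\delta z_k)\simeq0$. The total derivative of a non-zero expression which is linear in $f,Df,\ldots$ contains a derivative of $f$ of positive order. Therefore $P_i^\dagger(\tau a_n)=0$.
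\end{proof}

\begin{Lemma}\label{lem:second}
For active indices $i,j$ and for $n=5,7$, the linear differential operator
\[
H^n_{ij}=P_i^\dagger\circ\tau\partial^n\circ P_j
\]
has order at most $r_i+r_j+2$.
\end{Lemma}

\begin{proof}
Let $\delta$ now be the variation of $y^j$, and apply it to the identity of Lemma \ref{lem:first}. By \eqref{eq:variation} we have $\delta(\tau a_n)=\tau\partial^nP_jf+D(\xi a_n)$, and hence
\[
H^n_{ij}f=-P_i^\dagger\bigl(D(\xi a_n)\bigr)-\sum_{l=0}^{r_i}(-D)^l\bigl(\delta p_{i,l}\times\tau a_n\bigr).
\]
By Lemma \ref{lem:order}, both $\xi=\delta T$ and $\delta p_{i,l}$ have order at most $r_j+1$ in $f$. The two terms on the right therefore have orders at most $r_i+r_j+2$ and $r_i+r_j+1$ in $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
{\bf Part [i]}: We have
\[
\tau\partial^n=\tau^{1-n}D^n+c_nD^{n-1}+\cdots
\]
for a scalar function $c_n$. The coefficient of $D^{r_i+r_j+n}$ in $H^n_{ij}$ is thus $(-1)^{r_i}\tau^{1-n}\,p_i\times p_j$. It vanishes by Lemma \ref{lem:second}. Consequently the vectors $p_i$ all span the same line at each point.

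Now fix an active index $i$ and write $r=r_i$, $p=p_i$ and $q=p_{i,r-1}$, with $q=0$ if $r=0$. Then
\[
\tau\partial^n\circ P_i=\tau^{1-n}p\,D^{n+r}+\bigl(\tau^{1-n}(n\,Dp+q)+c_n\,p\bigr)D^{n+r-1}+\cdots .
\]
Since $p\times p=0$, it follows that
\[
\begin{aligned}
p\times(\tau\partial^n\circ P_i)&=\tau^{1-n}\,p\times(n\,Dp+q)\,D^{n+r-1}+\cdots,\\
q\times(\tau\partial^n\circ P_i)&=\tau^{1-n}\,q\times p\ D^{n+r}+\cdots .
\end{aligned}
\]
In $H^n_{ii}$ these two operators are composed on the left with $(-D)^r$ and $(-D)^{r-1}$ respectively, and the remaining terms have order at most $2r+n-2$. The coefficient of $D^{2r+n-1}$ in $H^n_{ii}$ is therefore
\[
(-1)^r\tau^{1-n}\bigl(n\,p\times Dp+2\,p\times q\bigr).
\]
For $n=5,7$ we have $2r+n-1>2r+2$, and Lemma \ref{lem:second} gives
\begin{equation}
5\,p\times Dp+2\,p\times q=0,\qquad 7\,p\times Dp+2\,p\times q=0 .
\label{eq:key}
\end{equation}
Subtracting, we find $p\times Dp=0$. Where a component $p^\alpha$ is non-zero, this says that $D(p^\beta/p^\alpha)=0$ for all $\beta$. The line spanned by $p$ is thus locally constant, and hence constant on $U_0$.

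\smallskip\noindent
{\bf Part [ii]}: By \eqref{eq:derived} and \eqref{eq:theta}, $j$ is the minimum of $\kappa_i-r_i-1$ over the active indices, and
\[
\theta_0\equiv\sum p_i\,\omega^i_{r_i}\mod C^{(j+1)},
\]
where the sum is over those indices at which the minimum is attained. The forms $\omega^i_{r_i}$ in this sum are independent modulo $C^{(j+1)}$, and each $p_i$ spans $\ell$. The assertion follows.
\end{proof}

Equation \eqref{eq:key} explains why \eqref{eq:Sigma} contains two quadratures. With only one of them, a rotation of $p$ could be compensated by the next coefficient $q$.

\section{Non-existence of Equivariant Parametrizations}\label{sec:nonexistence}

Part {\bf[ii]} of Theorem \ref{thm:line} describes $\ell$ without reference to the coordinates on $J^\kappa$. This gives the obstruction to lifting symmetries.

\begin{Corollary}\label{cor:lift}
Let $\Gamma\subset\gl(V)$ be a subalgebra. If $\Sigma_d$ has a $\Gamma$-equivariant parametrization, then $\Gamma$ leaves a line in $V$ invariant.
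\end{Corollary}

\begin{proof}
Choose a regular set $U_0$ and let $\ell$ and $j$ be as in Theorem \ref{thm:line}. Let $A\in\Gamma$ and let $X$ be a symmetry of $C$ which is $\Phi$-related to $A_M$. By \eqref{eq:action} we have $\mathcal L_X\theta_0=A\theta_0$ on $U$. Suppose that $\mu\in V^*$ annihilates $\ell$. Then $\mu(\theta_0)$ lies in $C^{(j+1)}$ on $U_0$, and therefore so does
\[
\mathcal L_X\,\mu(\theta_0)=(\mu\circ A)(\theta_0).
\]
By Theorem \ref{thm:line} again, $\mu\circ A$ annihilates $\ell$. Hence $A\ell\subset\ell$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parts {\bf[i]} and {\bf[ii]} were proved in Examples \ref{ex:flat} and \ref{ex:borel}. Part {\bf[iii]} is the case $d=2$ of Corollary \ref{cor:lift}, combined with the discussion after Definition \ref{def:param}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first find a representation $\rho\colon G\to GL(V)$, with $d=\dim V\ge2$, for which the Lie algebra $\mathfrak g$ has no invariant line.

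Suppose that $G$ is solvable. The closure of its commutator subgroup has smaller derived length than $G$, and so is a proper subgroup. The quotient is a non-trivial connected abelian Lie group, which maps onto $SO(2)$. We take the resulting representation on $\real^2$.

If $G$ is not solvable, then $\mathfrak g$ has a simple quotient $V$, on which $G$ acts through the adjoint representation. An invariant line would be a one-dimensional ideal of $V$, and there is none.

Now consider the product of $\Sigma_d$ with the system $\dot g=g\,v$, which has state $g\in G$ and input $v\in\mathfrak g$. Any local coordinates on $G$ form a flat output of the second factor, so the product is flat by Example \ref{ex:flat}. Let $G$ act diagonally, through $\rho$ on $\Sigma_d$ and by left multiplication on $G$. This action is free and proper, and consists of symmetries. The composition of a $G$-equivariant parametrization of the product with the projection to the first factor would be a $\rho_*(\mathfrak g)$-equivariant parametrization of $\Sigma_d$. This contradicts Corollary \ref{cor:lift}.
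\end{proof}

\begin{Remark}
The same projection argument applies to the product of \eqref{eq:main} with any number of integrators, on which $SO(2)$ acts trivially. There are thus counterexamples with $m$ inputs for every $m\ge2$. There are none with $m=1$. Indeed, near generic points a flat single-input system is static feedback linearizable \cite{CLM} (see also \cite{Cartan}), so its Pfaffian system is itself a contact system and the identity map is an equivariant parametrization.
\end{Remark}

\begin{Remark}
Translations of $a$ are also symmetries of $\Sigma_d$. Hence $\Sigma_2$ and $\Sigma_3$ are flat systems which are invariant under the Euclidean groups $SE(2)$ and $SE(3)$, and which have no equivariant parametrization for these groups.
\end{Remark}

\section{Changes of Flat Output}\label{sec:changes}

In this section all maps are real analytic. If the domain of a parametrization $\Phi$ of $\Sigma_d$ is connected, then by analytic continuation the integers $r_i$ and the line spanned by the $p_i$ are the same on all regular sets. We denote this line by $\ell(\Phi)$.

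\begin{Lemma}\label{lem:invariance}
The line $\ell(\Phi)$ is unchanged when $\Phi$ is composed with a projection $J^{\kappa'}\to J^\kappa$, or with a local isomorphism of contact systems. For $g\in GL(V)$ we have $\ell(g\circ\Phi)=g\,\ell(\Phi)$.
\end{Lemma}

\begin{proof}
A projection, which may forget derivatives or dependent variables, does not alter \eqref{eq:theta}. An isomorphism of contact systems preserves the derived flag, so part {\bf[ii]} of Theorem \ref{thm:line} applies. Composition with $g$ replaces $p_i$ by $g\,p_i$.
\end{proof}

In particular, diagram \eqref{eq:diagram} with $U$ connected forces $g$ to preserve $\ell(\Phi)$. Thus even a single rotation of order three does not lift to any analytic parametrization of \eqref{eq:main} with connected domain.

Two flat outputs of the same system differ by an invertible differential substitution. We call such a substitution {\it elementary} if it is the prolongation of a local automorphism of the contact system on some $J^\kappa$. Point transformations are elementary. So are the triangular transformations
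\[
(y^1,y^2)\mapsto\bigl(y^1,\ \varphi(y^2,y^1,y^1_1,\ldots,y^1_q)\bigr),\qquad \partial\varphi/\partial y^2\ne0,
\]
which act on $J^{(k+q,\,k)}$ for every $k$. The following corollary shows that the direct differential analogue of the Noether--Castelnuovo theorem on plane Cremona transformations is false.

\begin{Corollary}\label{cor:wild}
There is a rational differential substitution $\sigma$ in two dependent variables, with rational inverse, which on no open set is a composition of elementary substitutions. This remains true after adjoining any number of dependent variables fixed by $\sigma$.
\end{Corollary}

\begin{proof}
Let $\Phi$ be the parametrization of \eqref{eq:main} given by the flat output \eqref{eq:flat2}, and let $R$ be the rotation through $\pi/2$. By Example \ref{ex:flat}, the field of rational functions of $a,z_2,z_3$ and their derivatives is the differential field freely generated by $y^1$ and $y^2$. Therefore $R$ induces a rational substitution $\sigma$, with rational inverse, such that $\Phi\circ\sigma=R\circ\Phi$.

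Here $T=s$ and $a^1=y^1$, while $a^2$ depends on $y^2$. Hence $\ell(\Phi)$ is the line $a^1=0$ on every connected open subset of the domain of $\Phi$. An automorphism of the contact system on $J^\kappa$ prolongs, near generic jets, to $J^{\kappa+(k,\ldots,k)}$ for all $k$, and any given parametrization is defined on this space when $k$ is large. By Lemma \ref{lem:invariance}, composition with an elementary substitution therefore preserves the characteristic line. If $\sigma$ were a composition of such substitutions, then $R$ would preserve the line $a^1=0$, which it does not. The argument is unchanged when $\Phi$ is regarded as a function of additional dependent variables.
\end{proof}

\end{document}
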